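\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CZ}{{\mathcal Z}}
\DeclareMathOperator{\size}{size}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{maintheorem}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
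\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Energies of polarized fibrations\\[3pt]
\large The exceptional embeddings are polar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\to C$ be a fibration over a curve, defined over a finitely
generated field $F$, and let $L$ be a nef line bundle on $X$.
For relatively ample $L$, Zhang bounded the local energy from below at
almost every embedding of $F$ into a local field. We prove that the
exceptional embeddings form a polar set, for every nef $L$ and for all
polarizations at once. This set is pluripolar over $\BC$, and has
Hausdorff codimension at least one over a nonarchimedean local field.
Over $\BC$ the theorem also holds for $\BR$-line bundles, and in this
generality its dimension bound is attained. We show that there are no
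exceptions if a multiple of $L$ has a section on each subvariety of
dimension at least two. We also prove Zhang's conjecture on minimizing
metrics over $\BC$.
\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $E$ be $\BC$ or a complete discretely valued field, and let $X$ be a
smooth geometrically integral projective $E$-variety of dimension
$d\ge1$. A \emph{fibration} is a surjective morphism $f:X\to C$ to a
smooth projective curve. A \emph{polarization} is an ample $\BQ$-line
bundle with a continuous semipositive metric, rescaled to a bundle
$\bar A$ with $A^d=1$. For continuous integrable metrics $h_0,h$ on a
$\BQ$-line bundle $L$, Zhang \cite{Zh} defines the local energy
\[
 \Psi_A(h_0,h)=\int_{X^{\rm an}}\log\frac{|\cdot|_h}{|\cdot|_{h_0}}
 \Bigl(\sum_{j=0}^d c_1(L,h_0)^jc_1(L,h)^{d-j}-(d+1)L^d\,c_1(\bar A)^d\Bigr).
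\]
He studies it on the space $\BH^+(L)$ of \emph{relatively nef} metrics.
An integrable metric $h$ lies in this space if there is a semipositive
$\bar M$ such that, for each rational $\epsilon>0$, the bundle
$(L,h)+\epsilon\bar M$ becomes semipositive after adding the pullback of
a semipositive ample bundle on $C$.

Zhang conjectures that $\Psi_A(h_0,-)$ is bounded below on $\BH^+(L)$
whenever $L$ is nef and $f$-ample \cite[Conjecture~2.1.3]{Zh}. Suppose
that $f$ and $L$ are defined over a finitely generated field. From his
height inequality he deduces the bound at almost every embedding of this
field into a local field, for polarizations induced by one arithmetic
model \cite[Theorem~2]{Zh}. The extension to higher-dimensional bases in
\cite{ZhIII} is also a statement about almost every embedding. We
replace the null set in \cite[Theorem~2]{Zh} by a set of capacity zero,
and remove the hypotheses on relative ampleness and on the polarizations.

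Let $K_0$ be $\BQ$ or $\mathbb F_p(t)$, and let $F/K_0$ be finitely
generated, with a transcendence basis $x=(x_1,\dots,x_n)$. Let $X$ now be
a smooth geometrically integral projective variety over $F$, with a
$\BQ$-line bundle $L$, and suppose that $E$ contains $K_0$. We call a
$K_0$-embedding $\sigma:F\hookrightarrow E$ \emph{exceptional} if
\[
 \inf_{h\in\BH^+(L_\sigma)}\Psi_A(h_0,h)=-\infty
\]
for some fibration of $X_\sigma$, some polarization $\bar A$ of
$X_\sigma$, and some reference metric $h_0$. When $E=\BC$ we also allow
$L$ to be an $\BR$-line bundle. For such $L$ the reference is smooth, and
$\BH^+(L_\sigma)$ means the smooth metrics whose curvature is
semipositive on $\ker df$.

For $P\in E[T_1,\dots,T_n]$, let $\|P\|$ be the largest absolute value of
a coefficient. We call a compactly supported Borel probability measure
$\nu$ on $E^n$ \emph{tame} if there is a constant $c$ with
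\[
 \int\log|P|\,d\nu\ge\log\|P\|-c\deg P\qquad\text{for all }P\ne0.
\]
A subset of $E^n$ is \emph{polar} if it lies in a Borel set which is null
for every tame measure.

\begin{maintheorem}\label{thm:polar}
Let $L$ be nef. Then the set
\[
 \{\sigma(x):\sigma\text{ is exceptional}\}\subset E^n
\]
is polar. If $E=\BC$, it is pluripolar and has Hausdorff dimension at
most $2n-2$. If $E$ is a nonarchimedean local field, it has Hausdorff
dimension at most $n-1$.
\end{maintheorem}

Here $\BC^n$ has dimension $2n$, and we normalize the distance on a
nonarchimedean local field so that $E^n$ has dimension $n$. For $n=1$ the
exceptional set thus has dimension zero. A suitable transcendence basis
gives local analytic coordinates on a dense open subset of a model of
$F$. Hence Theorem~\ref{thm:polar} contains \cite[Theorem~2]{Zh}.

In the generality of Theorem~\ref{thm:polar}, exceptional complex
embeddings exist, and the bound $2n-2$ cannot be lowered. Let $B$ be an
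elliptic curve over $\BQ$ and put $F=\BQ(B^{10})$, so that $n=10$. We
identify the complex embeddings of $F$ with the $\BQ$-generic points of
$B^{10}(\BC)$.

\begin{maintheorem}\label{thm:example}
There are a rational surface $X$ over $F$, a fibration $f:X\to\BP^1$, and
a nef, $f$-ample $\BR$-line bundle $L$ with $L^2=0$, such that the
embeddings at which the energy for $f$ is unbounded below form a dense
$G_\delta$ subset of $B^{10}(\BC)$ of Hausdorff dimension exactly $18$.
\end{maintheorem}

For a large class of $\BQ$-line bundles there are no exceptions. In the
next two theorems, $f:X\to C$ is any fibration over $E$, with any
polarization and any integrable reference metric $h_0$.

\begin{maintheorem}\label{thm:every}
Let $L$ be a nef $\BQ$-line bundle. Suppose that, on every integral
closed subvariety $Z\subset X$ with $\dim Z\ge2$ and
$L^{\dim Z}\cdot Z=0$, some positive multiple of $L|_Z$ has a nonzero
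section. Then $\Psi_A(h_0,-)$ is bounded below on $\BH^+(L)$.
\end{maintheorem}

The hypothesis holds if the stable base locus of $L$ has dimension at
most one. So Zhang's conjecture holds over every $E$ for surfaces with
$L^2>0$, and for surfaces on which a multiple of $L$ is effective. This
includes all the blow-ups in \cite[\S1.4]{Zh}.

We neither prove nor disprove \cite[Conjecture~2.1.3]{Zh} for general
$\BQ$-line bundles. By Theorem~\ref{thm:example}, a proof over $\BC$ must
use the rationality of $L$. By Theorem~\ref{thm:every}, a counterexample
must contain a subvariety of dimension at least two on which no multiple
of $L$ has a section. Our method does settle the complex case of
\cite[Conjecture~2.4.3]{Zh}.

\begin{maintheorem}\label{thm:min}
Let $E=\BC$, and let $L$ be an $f$-ample $\BQ$-line bundle with $L^d=0$.
A metric $h\in\BH^+(L)$ minimizes $\Psi_A(h_0,-)$ on $\BH^+(L)$ if and
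only if it is semipositive on $X$.
\end{maintheorem}

For smooth $f$ and smooth vertically positive metrics, this follows from
Feng--Liu--Wan \cite[Theorem~0.1]{FLW} and
\cite[Proposition~2.4.1]{Zh}.

To prove Theorem~\ref{thm:polar}, we approximate $L$ by ample bundles
$L_i$ and bound the energy on $L_i$ by a number $\delta_i$, the
\emph{defect} of the reference metric. It involves neither $f$ nor
$\bar A$. We then bound $\delta_i$ by minors of a Koszul complex. These
minors are the same at all embeddings. Their norms are polynomials in $x$
whose degrees and heights we control uniformly in $i$, and at an
exceptional embedding these polynomials must be abnormally small
(Theorem~\ref{thm:criterion}). The proof uses neither analytic torsion
nor the height inequality.

Our analytic input is the volume formula of Berman and Boucksom
\cite{BB10}, together with H\"ormander's treatment of the Koszul complex
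\cite{Ho67}. Lengths of cohomology groups on models are used in the same
way by Burgos Gil, Gubler, Jell, K\"unnemann, and Martin \cite{BGJKM}.
Determinants of exact complexes go back to Cayley; see \cite{GKZ}. Taylor
coefficients of sections are related to energies and arithmetic volumes
by Witt Nystr\"om \cite{WN14} and Yuan \cite{Yu09}. The surface in
Theorem~\ref{thm:example} is a variant of Lesieutre's example of an
$\BR$-divisor whose nefness is not open in a family \cite{Le14}. The
passage from dense resonant parameters to Liouville parameters is
familiar from holomorphic dynamics; compare \cite{Fa98}.

\paragraph*{Notation and conventions.}
We write line bundles additively, and put $\mu_A=c_1(\bar A)^d$. Over
$\BC$, we use the usual modulus $|\cdot|$ and Hermitian norms
$\|\cdot\|$, and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. As in
\cite{Zh}, the metric $|\cdot|_h$ is then the squared norm. Over a
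discretely valued field we write $R$ for the valuation ring and $\varpi$
for a uniformizer. We normalize $\log|\varpi|=-1$; this changes the energy
only by a positive factor. In both cases, if
$|\cdot|_h=e^{-\varphi}|\cdot|_{h_0}$ and $\theta=c_1(L,h_0)$, then
$c_1(L,h)=\theta+dd^c\varphi$ and
\[
 \Psi_A(h_0,h)=(d+1)L^d\int\varphi\,\mu_A-\CE(\theta,\varphi),\qquad
 \CE(\theta,\varphi)=\sum_{j=0}^d\int\varphi\,
        \theta^j(\theta+dd^c\varphi)^{d-j}.
\]
We have the cocycle identity
$\CE(\theta,\varphi+\psi)=\CE(\theta,\varphi)+\CE(\theta+dd^c\varphi,\psi)$.
In particular, boundedness of the energy does not depend on $h_0$. The
letter $c$ denotes a constant which may change from line to line. It
never depends on the indices $i$ and $k$ introduced in
Section~\ref{ss:approx}.

\section{Energies and defects}\label{sec:defects}

Let $f:X\to C$ be a fibration over $E$, with a polarization $\bar A$. We
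reduce the boundedness of the energy to that of a sequence of defects,
and then prove Theorem~\ref{thm:min}.

\subsection{Ample approximation}\label{ss:approx}

For $f$-ample $L$, let $\CH^+(L)\subset\BH^+(L)$ be the subspace
introduced in \cite[\S2.1]{Zh}. Over $\BC$ it consists of the smooth
metrics whose curvature is positive on $\ker df$ at every point. Such a
curvature form becomes K\"ahler after adding a large multiple of the
pullback of a K\"ahler form on $C$. Over a discretely valued field,
$\CH^+(L)$ consists of the metrics of relatively ample $\BQ$-line bundles
on projective models of $f$. We use the following result of Zhang.

\begin{lem}[{\cite[Lemma~2.1.2]{Zh}}]\label{lem:zhang}
Let $L$ be an $f$-ample $\BQ$-line bundle. Each $h\in\BH^+(L)$ is the
uniform limit of a sequence $h_j\in\CH^+(L)$ such that $\Psi_A(h_0,h_j)$
converges to $\Psi_A(h_0,h)$.
\end{lem}

We also need a mean value inequality. Let $\eta$ be the curvature of a
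metric on an ample bundle $N$, smooth and positive over $\BC$, and a
semipositive model metric otherwise.

\begin{lem}\label{lem:submean}
There is a constant $c$ such that $\sup w\le\int w\,\mu_A+c$ for every
$w$ with $\eta+dd^cw\ge0$. Here $w$ is continuous over $\BC$, and a model
function otherwise.
\end{lem}
\begin{proof}
Over $\BC$ we may assume by regularization that $w$ is smooth. Let
$\bar A_0$ be the $\BQ$-line bundle whose rescaling is $\bar A$. Let
$\omega$ be the curvature of a semipositive smooth or model metric on
$A_0$, and write $c_1(\bar A_0)=\omega+dd^cu$. If $bA_0-N$ is ample,
there is a smooth or model function $g$ with $b\omega+dd^cg\ge\eta$. Thus
$w+g$ is $b\omega$-psh. Since $X$ is irreducible, the submean value
property of Boucksom and Jonsson \cite[Introduction and \S1]{BJ} bounds
the supremum of such a function by its mean against $\omega^d$ plus a
constant. This proves the lemma for the measure $\omega^d/A_0^d$. Finally,
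\[
 \int w\,\bigl(c_1(\bar A_0)^d-\omega^d\bigr)
 =\sum_{j=0}^{d-1}\int u\,\bigl((\eta+dd^cw)-\eta\bigr)\,
                 \omega^jc_1(\bar A_0)^{d-1-j}
\]
is at most $2d\,(N\cdot A_0^{d-1})\sup|u|$ in absolute value.
\end{proof}

Let $L$ be nef. The following choices can be made over any field of
definition of $(X,L)$. We take a finite morphism $X\to\BP^d$, and let $H$
be the pullback of $\CO(1)$. The ample class $L+H/2$ is a positive
combination of very ample line bundles. Hence there is a closed embedding
\[
 X\subset\BP=\BP^d\times\BP^{m_1}\times\dots\times\BP^{m_\rho},\qquad
 H=\CO(1,0,\dots,0),\qquad L=\CO(\lambda)-H,
\]
with $\lambda\in\BR_{>0}^{\rho+1}$. We choose rational vectors
$\lambda_i\to\lambda$ such that all coordinates of $\lambda_i-\lambda$
are positive. If $L$ is a $\BQ$-line bundle, we take $\lambda$ rational
and $\lambda_i=\lambda+(1/i,\dots,1/i)$. The $\BQ$-line bundles
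\[
 L_i=\CO(\lambda_i)-H\qquad(i\ge1)
\]
are ample on $X$. Throughout the paper, $k$ runs through the factorials
$1!,2!,3!,\dots$, so that it is eventually divisible by any given integer.

Over $\BC$, the Fubini--Study metrics on the factors of $\BP$ give
reference metrics $h_0$ on $L$ and $h_{0,i}$ on $L_i$. Over a discretely
valued field, let $\CX$ be the closure of $X$ in $\BP_R$. The same
formulas define $\BQ$-line bundles $\CL$ and $\CL_i$ on $\CX$, and we let
$h_0$ and $h_{0,i}$ be their model metrics. We put
$\theta_i=c_1(L_i,h_{0,i})$. All $\theta_i$ are bounded above by the
curvature $\eta$ of $\CO(b,\dots,b)$ for one large integer $b$.

\subsection{The complex defect}\label{ss:complex-defect}

Let $E=\BC$, and let $\theta$ be a smooth closed real $(1,1)$-form which
admits a bounded $\theta$-psh function. For continuous $\varphi$, let
$P_\theta\varphi$ be the largest $\theta$-psh function below $\varphi$.
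It is continuous if the class of $\theta$ is K\"ahler, and
$\sup|P_\theta\varphi-P_\theta\psi|\le\sup|\varphi-\psi|$. We put
\[
 V_\theta=P_\theta0,\qquad \delta(\theta)=\CE(\theta,V_\theta),\qquad
 \delta_i=\delta(\theta_i).
\]
We use two standard facts. The first, from \cite{Be09,DT21}, is
\begin{equation}\label{eq:contact}
 (\theta+dd^cV_\theta)^d=\mathbf 1_{\{V_\theta=0\}}\,\theta^d.
\end{equation}
The second is the concavity of the energy \cite{BB10,GZ17}: for bounded
$\theta$-psh functions $v,w$,
\begin{equation}\label{eq:concave}
 \CE(\theta,w)\le\CE(\theta,v)+(d+1)\int(w-v)(\theta+dd^cv)^d.
\end{equation}
In particular, $\CE(\theta,-)$ is increasing on such functions.

Let $\omega_C$ be a positive curvature form of an ample line bundle on
$C$, and put $\beta=f^*\omega_C$. Since $\beta^2=0$, we have
\begin{equation}\label{eq:twist}
 \begin{gathered}
 \CE(\theta+t\beta,v)=\CE(\theta,v)+(d+1)t\,\CE_\beta(\theta,v),\\
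 \CE_\beta(\theta,v)=\sum_{j=0}^{d-1}\int v\,
           \theta^j(\theta+dd^cv)^{d-1-j}\beta.
 \end{gathered}
\end{equation}
The measures in $\CE_\beta$ do not change if we add multiples of $\beta$
to their factors. They are therefore positive as soon as $\theta+a\beta$
and $\theta+a\beta+dd^cv$ are positive for some $a$.

\begin{lem}\label{lem:defect-positive}
Suppose that $\theta$ has a K\"ahler class and is positive on $\ker df$.
Then $\delta(\theta)\ge0$.
\end{lem}
\begin{proof}
We choose $a>0$ with $\theta+a\beta>0$, and write
$\theta^{(t)}=\theta+t\beta$ and $V_t=V_{\theta^{(t)}}$. Then $V_a=0$ and
$\delta(\theta^{(a)})=0$. We also choose $\epsilon>0$ and a smooth
$g\le0$ with $\theta+dd^cg\ge\epsilon\beta$. For $t\ge0$ and $s>0$, the
function $(\epsilon V_{t+s}+sg)/(\epsilon+s)$ is nonpositive and
$\theta^{(t)}$-psh. Hence
\[
 0\le V_{t+s}-V_t\le s\epsilon^{-1}\sup|g|.
\]
By \eqref{eq:concave},
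\[
 \delta(\theta^{(t+s)})\le\CE(\theta^{(t+s)},V_t)
 +(d+1)\int(V_{t+s}-V_t)(\theta^{(t+s)}+dd^cV_t)^d.
\]
Since $V_t\le0$, the first term on the right is at most
$\delta(\theta^{(t)})$ by \eqref{eq:twist}. The measure in the second term
is
\[
 (\theta^{(t)}+dd^cV_t)^d+sd\,(\theta^{(t)}+dd^cV_t)^{d-1}\beta.
\]
By \eqref{eq:contact}, its first summand is carried by $\{V_t=0\}$, where
$V_{t+s}=0$ as well. Its second summand is positive, of mass
$sd\int\theta^{d-1}\beta$. Thus
$\delta(\theta^{(t+s)})\le\delta(\theta^{(t)})+O(s^2)$, uniformly in $t$.
We divide $[0,a]$ into intervals of length $s$ and let $s\to0$. This gives
$0=\delta(\theta^{(a)})\le\delta(\theta)$.
\end{proof}

For smooth $\varphi$ we have
$P_\theta\varphi=\varphi+V_{\theta+dd^c\varphi}$. So if $\theta$ has a
K\"ahler class and $\theta+dd^c\varphi$ is positive on $\ker df$, the
lemma and the cocycle identity give
\begin{equation}\label{eq:envelope}
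 \CE(\theta,\varphi)\le\CE(\theta,P_\theta\varphi).
\end{equation}

\begin{prop}\label{prop:complex-bound}
For all $i$ and $h\in\CH^+(L_i)$, we have
$\Psi_A(h_{0,i},h)\ge-\delta_i-c$.
\end{prop}
\begin{proof}
We write $h=e^{-\varphi}h_{0,i}$ and $w=P_{\theta_i}\varphi$. Then
$w\le V_{\theta_i}+\sup w$. By \eqref{eq:envelope} and
\eqref{eq:concave},
\[
 \CE(\theta_i,\varphi)\le\CE(\theta_i,w)\le\delta_i+(d+1)L_i^d\sup w.
\]
Since $w\le\varphi$ and $\eta+dd^cw\ge0$, Lemma~\ref{lem:submean} gives
$\sup w\le\int\varphi\,\mu_A+c$. The numbers $L_i^d$ are positive and
bounded, so the proposition follows.
\end{proof}

\subsection{The nonarchimedean defect}\label{ss:na-defect}

Let $E$ be discretely valued. We write $h^r$ for the length of the
$R$-module $H^r$. Since $L_i$ is ample, $h^r(\CX,k\CL_i)$ is finite for
$r\ge1$ and large $k$. We put
\[
 \delta_i=(d+1)!\,\liminf_{k\to\infty}k^{-d-1}
           \sum_{r\text{ odd}}h^r(\CX,k\CL_i).
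\]
We use the following standard estimate; see \cite[\S3]{BGJKM}. Let $\CG$
be a coherent sheaf on a projective $R$-scheme, killed by a power of
$\varpi$ and with support of dimension at most $m$. For fixed line
bundles $\mathcal N_1,\mathcal N_2$ and all $r\ge0$,
\begin{equation}\label{eq:vertical}
 h^r\bigl(\CG\otimes(a_1\mathcal N_1+a_2\mathcal N_2)\bigr)
   =O\bigl((1+|a_1|+|a_2|)^m\bigr).
\end{equation}

\begin{prop}\label{prop:na-bound}
For all $i$ and $h\in\CH^+(L_i)$, we have
$\Psi_A(h_{0,i},h)\ge-\delta_i-c$.
\end{prop}
\begin{proof}
Let $h=e^{-\varphi}h_{0,i}$ come from a relatively ample $\CL'$ on a
model $\CX'\to\mathcal C$ of $f$. The implied constants in this proof may
depend on $i$ and $h$.

\smallskip\noindent\emph{Higher cohomology.}
The fibers of $\mathcal C$ over $R$ are curves. So relative Serre
vanishing gives $H^r(\CX',k\CL')=0$ for $r\ge2$ and large $k$. Let $\CY$
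be a normal projective model of $X$ dominating $\CX$ and $\CX'$. If $\pi$
is either projection, the sheaves $\pi_*\CO/\CO$ and $R^j\pi_*\CO$,
$j\ge1$, are supported on the special fiber. By \eqref{eq:vertical} and
the Leray spectral sequence,
\[
 h^r(\CY,k\CL')=O(k^d)\quad(r\ge2),\qquad
 h^r(\CY,k\CL_i)=h^r(\CX,k\CL_i)+O(k^d)\quad(r\ge1).
\]

\smallskip\noindent\emph{The Euler characteristic.}
On $\CY$ we have $\CL'=\CL_i+D$ for a vertical $\BQ$-Cartier divisor $D$.
Rescaling $h$ does not change the energy, so we may assume that $D$ is
effective. We fix $b\ge1$ with $bD$ Cartier. The quotient of $k\CL'$ by
$k\CL_i$ has a filtration with graded pieces $\CO_{bD}(k\CL_i+jbD)$,
$1\le j\le k/b$. Up to $O(k^d)$, its Euler characteristic is therefore
\[
 \frac{k^{d+1}}{d!}\int_0^1D\cdot(\CL_i+sD)^d\,ds
 =\frac{k^{d+1}}{(d+1)!}\sum_{j=0}^dD\cdot\CL_i^j\cdot\CL'^{\,d-j}
 =\frac{k^{d+1}}{(d+1)!}\,\CE(\theta_i,\varphi).
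\]
Let $l_k$ be the length of $H^0(\CY,k\CL')/H^0(\CY,k\CL_i)$. By the long
exact sequence, the same Euler characteristic equals
$l_k+\sum_{r\ge1}(-1)^r\bigl(h^r(\CY,k\CL')-h^r(\CY,k\CL_i)\bigr)$. Hence
\begin{equation}\label{eq:na-euler}
 \frac{k^{d+1}}{(d+1)!}\,\CE(\theta_i,\varphi)
 \le l_k+\sum_{r\text{ odd}}h^r(\CX,k\CL_i)+O(k^d).
\end{equation}

\smallskip\noindent\emph{Global sections.}
Let $(s_j)$ be a basis of $H^0(\CY,k\CL')$. For large $k$ these sections
have no common zero on $X$. Then $w=k^{-1}\log\max_j|s_j|_{h_{0,i}}$ is a
model function with $\theta_i+dd^cw\ge0$ and $w\le\varphi$. Since $\CY$ is
normal, $\varpi^ms_j\in H^0(\CY,k\CL_i)$ for $m=\lceil k\sup w\rceil$.
Lemma~\ref{lem:submean} now gives
\[
 l_k\le\dim H^0(X,kL_i)\Bigl(k\int\varphi\,\mu_A+kc+1\Bigr).
\]
We insert this in \eqref{eq:na-euler} and let $k\to\infty$. We obtain
$\CE(\theta_i,\varphi)\le\delta_i+(d+1)L_i^d(\int\varphi\,\mu_A+c)$.
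\end{proof}

We can now pass to the nef bundle $L$, over either kind of field.

\begin{cor}\label{cor:reduction}
If $\Psi_A(h_0,-)$ is unbounded below on $\BH^+(L)$, then
$\delta_i\to+\infty$.
\end{cor}
\begin{proof}
Let $h=e^{-\varphi}h_0\in\BH^+(L)$, and put $h_i=e^{-\varphi}h_{0,i}$. We
obtain $h_i$ from $h$ by adding the semipositive bundle
$\CO(\lambda_i-\lambda)$, so $h_i\in\BH^+(L_i)$. For an $\BR$-line bundle
$L$ we even have $h_i\in\CH^+(L_i)$. By Lemma~\ref{lem:zhang} and
Propositions~\ref{prop:complex-bound} and~\ref{prop:na-bound}, we have
$\Psi_A(h_{0,i},h_i)\ge-\delta_i-c$. The left side is a polynomial in
$\lambda_i$ and tends to $\Psi_A(h_0,h)$. Thus
$\Psi_A(h_0,h)\ge-\liminf_i\delta_i-c$, with $c$ independent of $h$.
\end{proof}

\subsection{Minimizing metrics}\label{ss:minimizers}

In this subsection $E=\BC$. We first check that nefness is necessary for
a lower bound. Zhang states the corresponding fact for heights in
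\cite[Introduction]{ZhI}. We need it locally and for real coefficients.

\begin{lem}\label{lem:non-nef}
Let $L$ be an $f$-ample $\BR$-line bundle with $L^d=0$. If $L$ is not
nef, the energy is unbounded below on $\CH^+(L)$.
\end{lem}
\begin{proof}
Let $\Gamma$ be an integral curve with $L\cdot\Gamma<0$; necessarily
$d\ge2$. Let $\theta$ be the curvature of a metric in $\CH^+(L)$. We
choose a line bundle $N$ with positive curvature $\omega$, and sections
$s_j$ generating $N\otimes\mathcal I_\Gamma$. For $\zeta\in\BC^\times$ we
put
\[
 \chi_\zeta=\log\Bigl(|\zeta|^2+\sum_j\|s_j\|^2\Bigr).
\]
Then $dd^c\chi_\zeta\ge-\omega$. So for small $\epsilon>0$, the form
$\theta+\epsilon\,dd^c\chi_\zeta$ is positive on $\ker df$ for all $\zeta$.

Let $D$ be the exceptional divisor of the blow-up of $X\times\BP^1$ along
$\Gamma\times\{0\}$. On a resolution, the functions $\epsilon\chi_\zeta$
define a smooth metric on $L-\epsilon D$ near $\zeta=0$. The slope formula
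for Deligne pairings \cite[Lemma~3.9]{BHJ19} extends to real coefficients
by multilinearity, and gives
\[
 \CE(\theta,\epsilon\chi_\zeta)
   =(L-\epsilon D)^{d+1}\log|\zeta|^{-2}+O(1)\qquad(\zeta\to0).
\]
The center is a reduced curve of codimension $d$, so
\[
 (L-\epsilon D)^{d+1}=-(d+1)\epsilon^d(L\cdot\Gamma)+O(\epsilon^{d+1}).
\]
This is positive for small $\epsilon$, and $\Psi_A=-\CE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
If $h$ is semipositive, then $L$ is nef. The same holds if $h$ is a
minimizer, by Lemma~\ref{lem:non-nef}. We may take $h_0\in\CH^+(L)$, with
curvature $\theta$, and write $h=e^{-\varphi}h_0$. Since $L$ is nef and
$f$-ample, the class of $\theta+t\beta$ is K\"ahler for $t>0$. We write
$P_t$ for $P_{\theta+t\beta}$.

\smallskip\noindent\emph{Semipositive metrics are minimizers.}
Suppose that $\varphi$ is $\theta$-psh, and let $e^{-\psi}h_0\in\CH^+(L)$.
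By \eqref{eq:envelope} and \eqref{eq:concave},
\[
 \CE(\theta+t\beta,\psi)\le\CE(\theta+t\beta,P_t\psi)
 \le\CE(\theta+t\beta,\varphi)+(d+1)\sup(\psi-\varphi)\int(\theta+t\beta)^d.
\]
As $t\to0$, the last integral tends to $L^d=0$. Hence
$\CE(\theta,\psi)\le\CE(\theta,\varphi)$, and we conclude by
Lemma~\ref{lem:zhang}.

\smallskip\noindent\emph{Minimizers are semipositive.}
Suppose that $h$ is a minimizer, and fix $0<t\le1$. Let
$h_j=e^{-\varphi_j}h_0$ be as in Lemma~\ref{lem:zhang}, and put
$\vartheta_j=\theta+dd^c\varphi_j$. By the cocycle identity,
\eqref{eq:twist}, and Lemma~\ref{lem:defect-positive},
\begin{align*}
 \CE(\theta,P_t\varphi_j)-\CE(\theta,\varphi_j)
 &=\delta(\vartheta_j+t\beta)
      -(d+1)t\,\CE_\beta(\vartheta_j,P_t\varphi_j-\varphi_j)\\
 &\ge(d+1)t\int(\varphi_j-P_t\varphi_j)
          (\theta+dd^cP_t\varphi_j)^{d-1}\beta.
\end{align*}
The function $P_t\varphi_j$ defines a metric in $\BH^+(L)$. So the left
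side is at most $\CE(\theta,\varphi)-\CE(\theta,\varphi_j)$, which tends
to zero. By uniform convergence,
\[
 \int(\varphi-P_t\varphi)(\theta+dd^cP_t\varphi)^{d-1}\beta=0.
\]
On a smooth fiber $Y$ of $f$, both $\varphi$ and $P_t\varphi$ are
$\theta|_Y$-psh. By Fubini's theorem, for almost every $Y$ they agree
almost everywhere for the Monge--Amp\`ere measure of $P_t\varphi|_Y$. The
domination principle \cite{GZ17} then shows that they agree on $Y$. By
continuity $\varphi=P_t\varphi$ on $X$. Thus
$\theta+t\beta+dd^c\varphi\ge0$, and we let $t\to0$.
\end{proof}

\begin{remark}
Let $f$ be a fibration over a number field, and let $\bar L$ be a strongly
relatively nef adelic bundle with $L$ nef, $f$-ample, and $L^d=0$. Zhang's
height inequality states that $\bar L^{d+1}\le0$. If equality holds, the
metric at each complex place is a minimizer by
\cite[Corollary~2.3.3]{Zh}. It is therefore semipositive.
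\end{remark}

\section{Exceptional embeddings}\label{sec:exceptional}

Let $X$ and the nef bundle $L$ be defined over the finitely generated
field $F$. We make the choices of Section~\ref{ss:approx} over $F$. We
construct nonzero elements $\Delta_{i,k}$ of a finite extension of $F$,
bound the defects at every embedding in terms of them, and deduce
Theorem~\ref{thm:polar}.

\subsection{Koszul determinants}\label{ss:koszul}

Let $\xi_0,\dots,\xi_d$ be the coordinates of $\BP^d$, viewed as sections
of $H$. Exterior multiplication by $\xi=(\xi_0^k,\dots,\xi_d^k)$ gives an
exact complex of vector bundles
\[
 0\to\CK^0\xrightarrow{\kappa_0}\CK^1\to\dots
   \xrightarrow{\kappa_d}\CK^{d+1}\to0,\qquad
 \CK^r=\textstyle\bigwedge^r\BZ^{d+1}\otimes\CO_X\bigl(k(L_i+rH)\bigr).
\]
We fix $i$ and take $k$ large. By Serre vanishing, the spaces
$K^r=H^0(X,\CK^r)$ form an exact complex. For $r\ge1$ the bundle $L_i+rH$
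is ample on all of $\BP$. So $K^r$ is spanned by the elements
$e_I\otimes m$, where $e_I$ is a standard basis vector and $m$ is a
monomial in the coordinates of $\BP$. We call these elements
\emph{monomials}.

We fix a finite extension $F'/F$ and a point $y\in X(F')$. In each factor
of $\BP$ we dehomogenize by a coordinate which does not vanish at $y$.
After translating $y$ to the origin, we can split the affine coordinates
as $(z,w)$, where $z=(z_1,\dots,z_d)$ are regular parameters of $X$ at
$y$. On $X$ we have relations
\begin{equation}\label{eq:implicit}
 w=G(z,w),\qquad G(0,0)=0,\qquad \frac{\partial G}{\partial w}(0,0)=0,
\end{equation}
where $G$ is a tuple of polynomials over $F'$.

The order of vanishing at $y$ of a nonzero section of $k(L_i+rH)$ is at
most the degree of its divisor in a fixed projective embedding. It is
thus at most $c_0k$, with $c_0$ independent of $i$ and $k$. By a
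\emph{Taylor functional} on $K^r\otimes F'$ we mean the coefficient of
$e_Iz^\nu$, with $|\nu|\le c_0k$, in the expansion at $y$. These
functionals span the dual space. In particular $\dim K^r\le ck^d$.

For odd $r\le d$, let $N_r$ be the rank of $\kappa_r:K^r\to K^{r+1}$. We
can choose monomials $m_1,\dots,m_{N_r}\in K^r$ and Taylor functionals
$\ell_1,\dots,\ell_{N_r}$ on $K^{r+1}\otimes F'$ such that
\[
 \Delta^{(r)}=\det\bigl(\ell_a(\kappa_rm_b)\bigr)_{a,b}\ne0.
\]
We put $\Delta_{i,k}=\prod_{r\text{ odd}}\Delta^{(r)}\in F'^{\times}$.

The \emph{size} of a nonzero polynomial over $\BZ$ is its degree plus the
logarithm of the sum of the absolute values of its coefficients. The next
lemma is a form of Eisenstein's theorem on algebraic power series.

\begin{lem}\label{lem:size}
There is a finite tuple $\alpha$ in $F'$, independent of $i$ and $k$,
with the following property. Each nonzero value of a Taylor functional on
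a monomial is $Q(\alpha)$ for a polynomial $Q$ over $\BZ$ of size at most
$ck$. Moreover, $\Delta_{i,k}=Q_{i,k}(\alpha)$ with
$\size Q_{i,k}\le ck^{d+1}$.
\end{lem}
\begin{proof}
Let $\alpha$ consist of the affine coordinates of $y$ and the nonzero
coefficients of $G$. We replace these by indeterminates $U$. Then
\eqref{eq:implicit} has a unique solution $w=\sum_{\nu\ne0}w_\nu z^\nu$.
The entries of $w_\nu$ are polynomials in $U$ with nonnegative integer
coefficients. Every monomial $z^\mu w^{\mu'}$ of $G$ has
$2|\mu|+|\mu'|\ge2$, so induction gives $\deg w_\nu\le2|\nu|-1$. When all
$U$ equal $1$, the series $w$ converges at $z=(\epsilon,\dots,\epsilon)$
for some $\epsilon>0$, by the holomorphic implicit function theorem.

A dehomogenized monomial is a product of at most $ck$ factors of the form
$U_a+z_b$ or $U_a+w_b$. Its coefficient of $z^\nu$ therefore has degree at
most $ck+2|\nu|$ in $U$. The coefficients of this polynomial are
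nonnegative, and their sum is at most $e^{ck}\epsilon^{-|\nu|}$. This
proves the first assertion. Each entry $\ell_a(\kappa_rm_b)$ is zero or,
up to sign, such a value. The second assertion follows by expanding the
determinants, since $N_r\le ck^d$.
\end{proof}

In the next two subsections we fix $\sigma:F\hookrightarrow E$ and an
extension $\tau$ of $\sigma$ to $F'$, with values in an algebraic closure
of $E$. We let $\delta_i$ be the defects on $X_\sigma$. The constants may
depend on $\tau$.

\subsection{Complex embeddings}\label{ss:complex-det}

Let $E=\BC$, and fix a K\"ahler form on $X_\sigma$, with volume form $dV$.
We recall the theorem of Berman and Boucksom \cite[Theorem~A]{BB10}. Let
$N$ be an ample $\BQ$-line bundle with a smooth metric of curvature
$\theta$, and let $\varphi$ be smooth. Let $G_k(\varphi)$ be the Gram
determinant of a basis of $H^0(kN)$ for the squared norm
$\int\|\cdot\|^2e^{-k\varphi}dV$. Then
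\begin{equation}\label{eq:BB}
 \log\frac{G_k(0)}{G_k(\varphi)}
 =\frac{k^{d+1}}{(d+1)!}\bigl(\CE(\theta,P_\theta\varphi)-\delta(\theta)\bigr)
   +o(k^{d+1}).
\end{equation}
The theorem is stated there for sup norms, which differ from these $L^2$
norms by factors $e^{o(k)}$.

\begin{prop}\label{prop:complex-det}
For all $i$,
\[
 \delta_i\le c-2(d+1)!\,\limsup_{k\to\infty}k^{-d-1}\log|\tau\Delta_{i,k}|.
\]
\end{prop}
\begin{proof}
We fix a smooth $\varphi$ with $\theta_i+dd^c\varphi>0$. We have no
control of $\varphi$ as $i$ varies, so the constants $c$ must not depend
on it. For $\psi\in\{0,\varphi\}$, we give $K^r$ the $L^2$ norm with
weight $e^{-k\psi}$, the $e_I$ being orthonormal. Let $D_r(\psi)$ be the
product of the nonzero eigenvalues of $\kappa_r^*\kappa_r$ on $K^r$, and
put
\[
 T(\psi)=\sum_{r=0}^d(-1)^r\log D_r(\psi).
\]
The pointwise norm of $\xi$ lies between $e^{-ck}$ and $1$. In
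particular, each $\kappa_r$ has operator norm at most $1$.

\smallskip\noindent\emph{Change of weight.}
We choose a basis $b_r$ of a complement of $\ker\kappa_r$ in $K^r$. Let
$G^r(\psi)$ be the Gram determinant of the basis
$(\kappa_{r-1}b_{r-1},b_r)$ of $K^r$. It is the product of the Gram
determinants of $\kappa_{r-1}b_{r-1}$ and of $b_r$ modulo $\ker\kappa_r$.
Also, $D_r(\psi)$ is the Gram determinant of $\kappa_rb_r$ divided by that
of $b_r$ modulo $\ker\kappa_r$. Hence
\[
 T(\psi)=-\sum_{r=0}^{d+1}(-1)^r\log G^r(\psi).
\]
Let $\omega_H\ge0$ be the curvature of $H$. We apply \eqref{eq:BB} to each
bundle $L_i+rH$. The envelope of $\varphi$ is $\varphi$ for every $r$. For
$r\ge1$ the form $\theta_i+r\omega_H$ is positive, so its defect is zero.
Finally, $\CE(\theta_i+r\omega_H,\varphi)$ is a polynomial in $r$ of
degree at most $d$, so
\[
 \sum_{r=0}^{d+1}(-1)^r\binom{d+1}{r}\CE(\theta_i+r\omega_H,\varphi)=0.
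\]
We obtain
\begin{equation}\label{eq:torsion-change}
 T(0)-T(\varphi)=\frac{k^{d+1}}{(d+1)!}\,\delta_i+o(k^{d+1}).
\end{equation}

\smallskip\noindent\emph{The positive weight.}
In this step all norms have weight $e^{-k\varphi}$. We take $k$ so large
that the Dolbeault Laplacian is at least $1$ on $(0,q)$-forms with values
in each $\CK^r$, for $q\ge1$. This is possible by the Kodaira--Nakano
inequality. Following \cite{Ho67}, we prove the following claim. If $g$
is a smooth $(0,q)$-form with values in $\CK^r$, and
$\bar\partial g=\kappa g=0$, then $g=\kappa u$ for a smooth form $u$ with
$\bar\partial u=0$ and $\|u\|\le e^{ck}\|g\|$.

If $q>d$ or $r=0$, then $g=0$. Otherwise we use descending induction on
$q$. Let $\iota$ be the pointwise adjoint of $\kappa$ divided by
$\|\xi\|^2$, so that $\kappa\iota+\iota\kappa=1$. The operators $\iota$
and $\bar\partial\iota$ involve only $\xi$ and the metric of $H$, and
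their pointwise norms are at most $e^{ck}$. We have $\kappa\iota g=g$. The
form $g'=\bar\partial(\iota g)=(\bar\partial\iota)\wedge g$ satisfies
$\bar\partial g'=\kappa g'=0$. By induction $g'=\kappa u'$, with
$\bar\partial u'=0$ and $\|u'\|\le e^{ck}\|g\|$. We solve
$u'=\bar\partial v$ with $\|v\|\le\|u'\|$. Then $u=\iota g-\kappa v$
proves the claim.

The case $q=0$ shows that the nonzero eigenvalues of
$\kappa_r^*\kappa_r$ lie in $[e^{-ck},1]$. There are at most $ck^d$ of
them, so $|T(\varphi)|\le ck^{d+1}$.

\smallskip\noindent\emph{The reference weight.}
Now take $\psi=0$. The monomials have bounded norm. By the Cauchy and mean
value inequalities on a fixed polydisc around $\tau(y)$, the Taylor
functionals have norm at most $e^{ck}$. The operator norm of
$\bigwedge^{N_r}\kappa_r$ is $D_r(0)^{1/2}$. Hence
\[
 |\tau\Delta^{(r)}|^2\le e^{ck^{d+1}}D_r(0)\qquad(r\text{ odd}).
\]
For even $r$ we use $D_r(0)\le1$. Thus
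$T(0)\le ck^{d+1}-2\log|\tau\Delta_{i,k}|$. We insert the bounds for
$T(0)$ and $T(\varphi)$ in \eqref{eq:torsion-change} and let $k\to\infty$.
\end{proof}

\subsection{Nonarchimedean embeddings}\label{ss:na-det}

Let $E$ be discretely valued.

\begin{prop}\label{prop:na-det}
For all $i$,
\[
 \delta_i\le c-(d+1)!\,\limsup_{k\to\infty}k^{-d-1}\log|\tau\Delta_{i,k}|.
\]
\end{prop}
\begin{proof}
The complex $\CK^\bullet$ is defined and exact on $\CX\subset\BP_R$. Let
$k$ be large. For $r\ge1$, Serre vanishing on $\BP_R$ shows that $\CK^r$
has no higher cohomology on $\CX$, and that $K_R^r=H^0(\CX,\CK^r)$ is
spanned over $R$ by the monomials. Thus $\CK^1\to\dots\to\CK^{d+1}$ is an
acyclic resolution of $k\CL_i$, and
\[
 H^r(\CX,k\CL_i)=Z^{r+1}/\kappa_rK_R^r\qquad(r\ge1),
\]
where $Z^{r+1}\subset K_R^{r+1}$ is the kernel of the differential.

Let $r\le d$ be odd. The module $Z^{r+1}$ is free of rank $N_r$. We choose
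a basis $(v_b)$, and let $M$ be the matrix expressing the elements
$\kappa_rm_b$ in this basis. Then
\[
 h^r(\CX,k\CL_i)\le-\log|\det M|,\qquad
 \tau\Delta^{(r)}=\det M\cdot\det\bigl(\ell_a(v_b)\bigr).
\]
Each $v_b$ is an $R$-linear combination of monomials, so
Lemma~\ref{lem:size} gives $|\ell_a(v_b)|\le e^{ck}$. Therefore
$h^r(\CX,k\CL_i)\le ck^{d+1}-\log|\tau\Delta^{(r)}|$. We sum over odd $r$
and let $k\to\infty$.
\end{proof}

\subsection{Polar sets}\label{ss:polar}

Let $\Lambda$ be $\BZ$ or $\mathbb F_p[t]$, with fraction field $K_0$. In
the second case, the size of a polynomial in $\Lambda[T_1,\dots,T_n]$ is
its total degree in $t,T_1,\dots,T_n$. By the product formula, a nonzero
$P\in\Lambda[T]$ satisfies
\begin{equation}\label{eq:liouville}
 \bigl|\log\|P\|\bigr|\le c\size P,
\end{equation}
where $c$ depends only on the absolute value of $E$ restricted to $K_0$.

\begin{thm}\label{thm:criterion}
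There are nonzero polynomials $P_{i,k}\in\Lambda[T_1,\dots,T_n]$, defined
for $k\ge k_0(i)$ and of size at most $ck^{d+1}$, such that for every $E$
and every exceptional $\sigma:F\hookrightarrow E$,
\begin{equation}\label{eq:criterion}
 \lim_{i\to\infty}\,\limsup_{k\to\infty}\,
      k^{-d-1}\log|P_{i,k}(\sigma x)|=-\infty.
\end{equation}
\end{thm}
\begin{proof}
Let $g=[F':K_0(x)]$. In a basis of $F'$ over $K_0(x)$, multiplication by
the entry $\alpha_a$ of $\alpha$ has a matrix $M_a(x)/b(x)$, where $b$ and
the entries of $M_a$ lie in $\Lambda[T]$. With $e=\deg Q_{i,k}$, we put
\[
 P_{i,k}=\det\bigl(b^e\,Q_{i,k}(M_1/b,M_2/b,\dots)\bigr).
\]
By Lemma~\ref{lem:size} its size is at most $ck^{d+1}$, and
\[
 P_{i,k}(x)=b(x)^{eg}\operatorname{Norm}_{F'/K_0(x)}\Delta_{i,k}\ne0.
\]
The image of the norm under $\sigma$ is a product of $g$ conjugates of
$\Delta_{i,k}$, counted with multiplicity. One of them is
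$\tau\Delta_{i,k}$. By Lemma~\ref{lem:size}, each of the others has
absolute value at most $e^{ck^{d+1}}$, with $c$ depending on $\sigma$.
Hence
\[
 \log|P_{i,k}(\sigma x)|\le\log|\tau\Delta_{i,k}|+ck^{d+1}.
\]
If $\sigma$ is exceptional, then $\delta_i\to+\infty$ by
Corollary~\ref{cor:reduction}. Propositions~\ref{prop:complex-det}
and~\ref{prop:na-det} now give \eqref{eq:criterion}.
\end{proof}

The criterion also applies to individual embeddings. By
\eqref{eq:liouville}, there are no exceptional embeddings when $n=0$, and
an embedding which induces the Gauss norm on $K_0(x)$ is not exceptional.

\begin{lem}\label{lem:polar-small}
A polar subset of $\BC^n$ is pluripolar, and so has Hausdorff dimension at
most $2n-2$. If $E$ is a nonarchimedean local field, a polar subset of
$E^n$ has Hausdorff dimension at most $n-1$.
\end{lem}
\begin{proof}
We show that a Borel set $Z$ which violates the conclusion carries a tame
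measure.

\smallskip\noindent\emph{The complex case.}
If $Z$ is not pluripolar, it contains a compact set which is not
pluripolar \cite{BT82}. Its equilibrium measure $\nu$ is carried by this
compact set, and is the Monge--Amp\`ere measure of a locally bounded psh
function. By the Chern--Levine--Nirenberg inequality
\cite[Chapter~III]{De}, the $L^1(\nu)$ norm of a psh function is bounded
by a constant times its $L^1$ norm on a large ball. For nonconstant $P$,
the psh functions $(\log|P|-\log\|P\|)/\deg P$ are locally uniformly
bounded above, and have nonnegative supremum on the unit polydisc. They
are therefore bounded in $L^1_{\rm loc}$, and $\nu$ is tame. The dimension
bound is the classical one for the $-\infty$ set of a subharmonic function
on $\BR^{2n}$.

\smallskip\noindent\emph{The nonarchimedean case.}
Let $q$ be the cardinality of the residue field. A ball of level $j$ is a
set $D=a+\varpi^jR^n$, and its diameter is $q^{-j}$. Suppose that $Z$ has
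dimension greater than $s>n-1$. Tameness is preserved by homotheties, so
we may assume that $Z\subset R^n$. By Frostman's lemma \cite{How95}, $Z$
carries a probability measure $\nu$ with $\nu(D)\le cq^{-js}$ for all
balls of level $j$.

For $P\ne0$ we put $\|P\|_D=\|P(a+\varpi^jT)\|$. We scale
$P(a+\varpi^jT)$ to have norm one, and let $\deg_DP$ be the total degree
of its reduction. Both numbers are independent of $a\in D$. If
$D'\subset D$ has level $j+1$, we take $a\in D'$ and find
\[
 \log\|P\|_{D'}\ge\log\|P\|_D-\deg_DP.
\]
Write $D=D_1\times D''$, and give $E(T_2,\dots,T_n)$ the absolute value
$\|\cdot\|_{D''}$. By the theory of Newton polygons, the degree in $T_1$
of the reduction is the number of roots of $P$, as a polynomial in $T_1$
over this field, with $|T_1-a_1|\le|\varpi|^j$. For fixed $D''$ and
distinct $D_1$ of level $j$, these discs are disjoint. The same holds for
the other variables. Summing over the balls of level $j$ in $R^n$, we get
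\[
 \sum_D\deg_DP\le nq^{j(n-1)}\deg P.
\]
As $D$ shrinks to a point $a$, the norm $\|P\|_D$ tends to $|P(a)|$. Hence
\[
 \int\log|P|\,d\nu\ge\log\|P\|-cn\deg P\sum_{j\ge0}q^{j(n-1-s)}.
\]
The series converges, so $\nu$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
The points of $E^n$ at which the limit in \eqref{eq:criterion} is
$-\infty$ form a Borel set $Z$. Let $\nu$ be tame. By the size bound and
\eqref{eq:liouville}, there is a constant $c_1$ such that all the
functions
\[
 g_{i,k}=c_1-k^{-d-1}\log|P_{i,k}|
\]
are nonnegative on the support of $\nu$. Tameness and
\eqref{eq:liouville} give $\int g_{i,k}\,d\nu\le c$. Two applications of
Fatou's lemma show that $\liminf_i\liminf_kg_{i,k}$ is $\nu$-integrable.
This function is infinite on $Z$, so $\nu(Z)=0$. Thus $Z$ is polar, and
we conclude by Theorem~\ref{thm:criterion} and
Lemma~\ref{lem:polar-small}.
\end{proof}

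\section{Fibrations with and without exceptions}\label{sec:examples}

We first prove Theorem~\ref{thm:every} by restricting to divisors. We then
construct the surface of Theorem~\ref{thm:example}.

\subsection{Bundles with sections on subvarieties}\label{ss:sections}

Let $L$ satisfy the hypothesis of Theorem~\ref{thm:every}. A nef bundle of
positive top self-intersection is big. So some multiple of $L$ has a
nonzero section on every integral subvariety, except possibly on the
curves of degree zero. We have $L_i=L+M/i$ with $M=\CO(1,\dots,1)$. By
Corollary~\ref{cor:reduction}, Theorem~\ref{thm:every} follows from the
next two propositions.

\begin{prop}\label{prop:complex-sections}
If $E=\BC$, the sequence $(\delta_i)$ is bounded above.
\end{prop}
\begin{proof}
We write $\theta_i=\theta+\omega/i$, where $\theta$ and $\omega$ are the
curvatures of $L$ and $M$. Let $\pi:Z\to X$ be a morphism from a smooth
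connected projective variety of dimension $m\ge1$. We omit $\pi^*$ from
the notation, and write $\CE_Z$ for the energy on $Z$. We prove by
induction on $m$ that there is a constant $c_Z$ with
\[
 \CE_Z(\theta_i,v)\le c_Z
\]
for all $i$ and all bounded $\theta_i$-psh functions $v\le0$ on $Z$. By
monotonicity we may take for $v$ the envelope $V_{\theta_i}$ on $Z$, which
is bounded.

Suppose that $\dim\pi(Z)<m$. We write
$\theta_i=(\theta_i+b\omega)-b\omega$ with $b$ large. The measures in
$\CE_Z$ are then combinations of positive measures whose masses are top
intersection numbers of classes pulled back from $X$. These masses
vanish, so $\CE_Z(\theta_i,v)=0$.

Suppose that $m=1$. Since $L$ is nef, there is a smooth $g\le0$ on $Z$
with $\theta+dd^cg\ge0$. Then $g\le v\le0$, and
$\CE_Z(\theta_i,v)\le\int v\,\theta_i\le c$.

In the remaining case, $\pi$ is generically finite onto its image and
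$m\ge2$. We choose nonzero sections $s$ of $aL$ and $s'$ of $M$ on $Z$,
where $a\ge1$. We put
$\Theta=\sum_{j=0}^{m-1}\theta_i^j(\theta_i+dd^cv)^{m-1-j}$. By
\eqref{eq:contact}, we have $\int v\,(\theta_i+dd^cv)^m=0$, so
\[
 \CE_Z(\theta_i,v)=\int v\,\Theta\wedge\theta+\frac1i\int v\,\Theta\wedge\omega.
\]
The Poincar\'e--Lelong formula and integration by parts give
\[
 a\int v\,\Theta\wedge\theta=\int_{\operatorname{div}s}v\,\Theta
    -\int\log\|s\|^2\,\bigl((\theta_i+dd^cv)^m-\theta_i^m\bigr).
\]
This identity passes from smooth functions to the bounded quasi-psh
function $v$ by decreasing approximation \cite[Chapter~III, \S\S3--4]{De}.
The first term on the right is a fixed positive combination of energies
$\CE_{Z'}(\theta_i,v)$, where $Z'$ runs over resolutions of the components
of $\operatorname{div}s$. It is bounded above by induction. By
\eqref{eq:contact}, the measure in the second term has a density bounded
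independently of $i$. Since $\log\|s\|$ is integrable, this term is
bounded. The same argument with $s'$ bounds $\int v\,\Theta\wedge\omega$
from above. This completes the induction, and we take $Z=X$.
\end{proof}

\begin{prop}\label{prop:na-sections}
If $E$ is discretely valued, the sequence $(\delta_i)$ is bounded above.
\end{prop}
\begin{proof}
Let $\CM=\CO(1,\dots,1)$ on $\CX$, and choose $b\ge1$ such that $b\CL$ is
a line bundle. For a coherent sheaf $\CG$ on $\CX$ we put
$\CG(j,l)=\CG\otimes(jb\CL+l\CM)$. We prove the following assertion by
induction on $m$. If the support of $\CG$ has dimension at most $m$, there
is an $l_0\ge1$ such that
\begin{equation}\label{eq:devissage}
 h^r(\CG(j,l))=O\bigl((j+l)^m\bigr)\qquad(r\ge1,\ j\ge0,\ l\ge l_0).
\end{equation}
The proposition follows by taking $\CG=\CO_\CX$, $m=d+1$, $j=k/b$, and
$l=k/i$.

\smallskip\noindent\emph{D\'evissage.}
The assertion is stable under extensions and under twists by powers of
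$\CM$. By \cite[Tag 01YF]{Stacks}, we may assume that $\CG$ is a nonzero
ideal sheaf on an integral closed subscheme $\CZ$ of dimension $m$. If
$\CZ$ lies in the special fiber, we use \eqref{eq:vertical}. Otherwise
let $Z$ be its generic fiber. It suffices to prove \eqref{eq:devissage}
for one torsion-free sheaf $\mathcal F$ of rank one on $\CZ$. Indeed,
some twist $\mathcal F(0,-l_1)$ embeds in $\CG$, and the cokernel has
support of smaller dimension.

\smallskip\noindent\emph{Subvarieties with a section.}
Suppose that $abL|_Z$ has a nonzero section, with $a\ge1$. After
multiplication by a power of $\varpi$, it extends to $\CZ$. Let
$\mathcal D$ be its zero scheme. We have exact sequences
\[
 0\to\CO_\CZ(j-a,l)\to\CO_\CZ(j,l)\to\CO_{\mathcal D}(j,l)\to0.
\]
By induction, each step from $j$ to $j-a\ge0$ contributes
$O((j+l)^{m-1})$ to $h^r$. After at most $j$ steps we have $0\le j<a$, and
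then the higher cohomology vanishes for large $l$. So we can take
$\mathcal F=\CO_\CZ$.

\smallskip\noindent\emph{Curves of degree zero.}
In the remaining case $m=2$ and $L\cdot Z=0$. Let $\pi:\CZ'\to\CZ$ be a
resolution of the excellent surface $\CZ$. Its special fiber $\CZ'_0$ is
connected because $R$ is complete. The intersection form on the
components of $\CZ'_0$ has kernel spanned by the whole fiber. Hence there
are $a\ge1$ and effective vertical divisors $D_1,D_2$ such that
$ab\,\pi^*\CL-D_1$ is numerically trivial on $\CZ'_0$ and
$a\,\pi^*\CM-D_2$ is ample. We put
\[
 \mathcal N=\pi^*\CO_\CZ(j,l),\qquad
 \mathcal N'=\mathcal N\bigl(-\lfloor j/a\rfloor D_1-\lfloor l/a\rfloor D_2\bigr).
\]
Fujita's vanishing theorem \cite{Fu83} says that Serre vanishing is
uniform under nef twists. It gives $H^1(\CZ'_0,\mathcal N')=0$ for all
$j\ge0$ and $l\ge l_0$. By Nakayama's lemma, $H^1(\CZ',\mathcal N')=0$.
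Since $\varpi^{e}\mathcal N\subset\mathcal N'\subset\mathcal N$ for some
$e=O(j+l)$, the module $H^1(\CZ',\mathcal N)$ is killed by $\varpi^e$. It
is generated by at most $h^1(\CZ'_0,\mathcal N)=O(j+l)$ elements, so its
length is $O((j+l)^2)$. By Leray, $H^1(\CZ,\pi_*\mathcal N)$ embeds in
this module, and the cohomology in higher degrees vanishes. So we can
take $\mathcal F=\pi_*\CO_{\CZ'}$.
\end{proof}

\subsection{Blow-ups at ten points}\label{ss:ten-points}

We embed $B$ in $\BP^2_\BQ$ as a Weierstrass cubic. Let $S\subset B^{10}$
be the open set of tuples $s=(p_1,\dots,p_{10})$ of distinct points, no
three on a line. Let $X_s$ be the blow-up of $\BP^2$ at these points, with
line class $e_0$ and exceptional classes $e_1,\dots,e_{10}$. We write $B$
also for the strict transform of the cubic. Thus
$B=-K_{X_s}=3e_0-e_1-\dots-e_{10}$ and $B^2=-1$. Projection from $p_1$
defines a fibration $f_s:X_s\to\BP^1$. We put
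\[
 u=3e_0-2e_2-(e_3+\dots+e_9),\qquad
 w=4e_0-3e_1-(e_2+\dots+e_{10}).
\]
Then $u^2=w^2=-2$, $u\cdot w=3$, and $u\cdot B=w\cdot B=0$. We define
\[
 L_s=u+\gamma w,\qquad \gamma=\frac{3+\sqrt5}{2}.
\]
We have $L_s^2=0$, $L_s\cdot B=0$, and $L_s\cdot e_0>0$. These data form a
family over $S$. We let $(X,f,L)$ be its generic fiber.

\begin{lem}\label{lem:ten-nef}
For every $s\in S(\BC)$, the class $L_s$ is $f_s$-ample. If the points
$p_j$ are linearly independent over $\BZ$, it is nef.
\end{lem}
\begin{proof}
Let $\Gamma\ne B$ be an integral curve, and put $m=\Gamma\cdot B\ge0$.
Suppose that $m\ge1$. Adjunction gives $\Gamma^2\ge m-2$, so
\[
 (\Gamma+mB)^2=\Gamma^2+m^2\ge0,\qquad (\Gamma+mB)\cdot e_0>0.
\]
Since $L_s$ is not proportional to a rational class, the Hodge index
theorem gives $L_s\cdot\Gamma=L_s\cdot(\Gamma+mB)>0$. The components of
the fibers have classes $e_0-e_1$, $e_j$, and $e_0-e_1-e_j$ with $j\ge2$.
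They all have $m\ge1$, which proves the first assertion.

If $m=0$, then $\CO(\Gamma)|_B$ is trivial. Writing
$\Gamma=a_0e_0-\sum a_je_j$, we get $3a_0=\sum a_j$ and $\sum a_jp_j=0$.
For independent points this forces all $a_j$ to vanish, which is
impossible.
\end{proof}

Let $n_j=(\gamma^j-\gamma^{-j})/\sqrt5$, which gives the integers
$0,1,3,8,21,\dots$. We put $\alpha_j=n_ju+n_{j+1}w$. Since
$L_s\cdot u=\sqrt5\,\gamma$ and $L_s\cdot w=-\sqrt5$, we have
\[
 \alpha_j^2=-2,\qquad\alpha_j\cdot B=0,\qquad\alpha_j\cdot e_0>0,\qquad
 L_s\cdot\alpha_j=-\sqrt5\,\gamma^{-j}<0.
\]

\begin{lem}\label{lem:ten-non-nef}
If $s\in S(\BC)$ satisfies
\begin{equation}\label{eq:resonance}
 n_j(2p_2+p_3+\dots+p_9)+n_{j+1}(3p_1+p_2+\dots+p_{10})=0
\end{equation}
for some $j\ge0$, then $L_s$ is not nef.
\end{lem}
\begin{proof}
The relation says that $\alpha_j|_B$ is trivial. So there is an exact
sequence
\[
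 0\to\CO(\alpha_j+K_{X_s})\to\CO(\alpha_j)\to\CO_B\to0.
\]
The classes $-\alpha_j$ and $K_{X_s}-\alpha_j$ have negative degree on
$e_0$. By Serre duality, the first two sheaves have no $H^2$. Hence
$H^1(\alpha_j)$ surjects onto $H^1(\CO_B)\ne0$. Riemann--Roch gives
$\chi(\alpha_j)=0$, so $H^0(\alpha_j)\ne0$. Thus $L_s$ is negative on an
effective divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
At a $\BQ$-generic point the $p_j$ are independent. So $L$ is nef and
$f$-ample by Lemma~\ref{lem:ten-nef}. We choose a smooth metric $h_0$ on
the $\BR$-line bundle over the total space of the family, and put
\[
 m(s)=\inf_{h\in\CH^+(L_s)}\Psi_A(h_{0,s},h)\qquad(s\in S(\BC)).
\]
Since $L_s^2=0$, this does not depend on $\bar A$. By convex
interpolation with a metric in $\CH^+(L_s)$, it is also the infimum over
$\BH^+(L_s)$.

The function $m$ is upper semicontinuous. Indeed, we can extend any
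$h\in\CH^+(L_s)$ smoothly to the total space. The unit vectors in the
spaces $\ker df_{s'}$ form a set which is proper over $S(\BC)$. So the
extension lies in $\CH^+(L_{s'})$ for $s'$ near $s$, and its energy is
continuous in $s'$. It follows that $W=\{m=-\infty\}$ is a $G_\delta$ set.
By Lemmas~\ref{lem:non-nef} and~\ref{lem:ten-non-nef}, it contains all
solutions of \eqref{eq:resonance} in $S(\BC)$.

We fix a $\BQ$-generic point $s'=(p_1,\dots,p_9)$ of $B^9(\BC)$. The
fiber of $S$ over $s'$ is the complement of a finite subset of $B$. For
each $j$, the solutions $p_{10}$ of \eqref{eq:resonance} form a coset of
$B[n_{j+1}]$, and the union of these cosets is dense in $B(\BC)$. Hence
the fiber of $W$ over $s'$ is a dense $G_\delta$ subset of $B(\BC)$. Only
countably many points $(s',p_{10})$ fail to be $\BQ$-generic. By Baire's
theorem, the fiber remains dense after we remove them.

Let $W'$ be the set of $\BQ$-generic points of $W$. It is the set of
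embeddings in the theorem. It is a $G_\delta$ set, and we have just shown
that it is dense and that it projects onto the set of $\BQ$-generic points
of $B^9(\BC)$. This image has full measure and the projection is
Lipschitz, so $W'$ has Hausdorff dimension at least $18$. The opposite
inequality is Theorem~\ref{thm:polar}, applied to the transcendence basis
formed by the abscissas of the ten points.
\end{proof}

\end{document}
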